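\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\HS}{\mathcal{HS}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On polyhomogeneous symbols and an explicit homogenisation formula.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Couchet and Yuncken \cite{CY} showed that, for any graded dilations on $\R^d$, the polyhomogeneous symbols are exactly the functions obtained by setting $t=1$ in a function of $(x,\xi,t)$ which is homogeneous modulo Schwartz class. We give a short proof of this theorem using only calculus. The extension of a symbol is given by one linear formula, whose weights are the Taylor coefficients of $\sin(\pi z/2)$ and which reduces on polynomials to the usual homogenisation. No asymptotic summation is needed. The converse is a telescoping series followed by Taylor's formula.
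\end{abstract}

\section{Introduction: From the homogenisation of polynomials to the homogenisation of symbols.}

Classical pseudodifferential operators are built from symbols having an expansion $a\sim\sum_j a_j$, where $a_j(x,\xi)$ is homogeneous of order $m-j$ in $\xi$. The model case is a polynomial of degree $m$. It becomes homogeneous once we add a variable $t$, and the result can be written in two ways:
\begin{equation}\label{eq:poly}
\sum_j t^j a_j(x,\xi)=t^m a(x,\xi/t).
\end{equation}
For a general symbol neither side will do. The left side may diverge, and the right side is only useful for $t>0$. Couchet and Yuncken \cite[Theorem 1.12]{CY} proved that a smooth extension to all $t\in\R$ still exists if homogeneity is required only up to Schwartz functions, and that this property characterises polyhomogeneous symbols. They used it to identify the Heisenberg calculus of Beals and Greiner \cite{BG} with the groupoid calculus of van Erp and Yuncken \cite{vEY} on contact manifolds and codimension one foliations. Our subject is the characterisation itself, stated in full as Theorem \ref{thm:main}.

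The idea of our proof is to replace the real number $t$ by a signed average of \emph{positive} numbers. We write down rapidly decreasing weights $c_k$ and smooth functions $\tau_k>0$ on $\R$, independent of $a$, with $\sum_k c_k\tau_k(t)^j=t^j$ for every integer $j\geq0$. Averaging the right side of \eqref{eq:poly} gives
\begin{equation}\label{eq:intro}
u(x,\xi,t)=\sum_{k=0}^\infty c_k\,\tau_k(t)^m\,a\big(x,\xi/\tau_k(t)\big).
\end{equation}
This is smooth because the $\tau_k$ stay away from $0$, and it sends each $a_j$ to $t^ja_j$. One application of the chain rule then shows that it is the required extension.

The characterisation goes back to the work of Debord and Skandalis \cite{DS14} and of van Erp and Yuncken \cite{vEY} on the tangent groupoid. McDonald \cite[Appendix A]{McD} has recently expressed it through the Euler vector field and extended it to log-polyhomogeneous functions. For the ordinary dilations, Debord and Skandalis \cite[Remark 3.1]{DS19} note that a classical symbol amounts to a smooth homogeneous function on the half-space $t\geq0$ minus the origin. This is the picture behind the radial compactification, see \cite{Mel}.

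The proof in \cite{CY} rests on an extension theorem for a single term (Theorem 3.4 there). In one direction it is combined with a division lemma and an induction. In the other it is applied to every $a_j$, the results are summed with cut-offs chosen by a diagonal argument, and a Schwartz error is corrected. The half-space picture suggests a shorter route to the extension: show that $t^ma(x,\xi/t)$ is smooth up to $t=0$ for $\xi\neq0$, continue it homogeneously to $t<0$ by Borel's lemma or Seeley's theorem, and cut off near the origin. Formula \eqref{eq:intro} needs none of these steps. In particular we never examine the limit of $t^ma(x,\xi/t)$ as $t\to0$, and we make no choice that depends on $a$.

Several ingredients are borrowed. Weighted sums with moment conditions are the device of the extension operators of Hestenes \cite{Hes} and Seeley \cite{See}, and our $\tau_k$ are a discrete form of the translates used by Stein \cite[Chapter VI, \S3]{St}. Reading the weights off an entire function is also known, see \cite[Section 3]{LY}. Proposition \ref{prop:hom} is a result of Taylor \cite[Proposition 2.2]{Tay}, see also \cite[Proposition 12.72]{BG}, and Section \ref{sec:restrict} combines it with the half-space picture. What we believe to be new is formula \eqref{eq:intro} and the resulting proof of the extension. Everything we use is proved below.

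\subsection{Graded dilations, the function spaces and the main theorem.}

Fix an open set $U\subset\R^n$, a real number $m$ and positive integers $\rho_1,\dots,\rho_d$. For $s>0$, $\xi\in\R^d$ and a multi-index $\beta\in\N^d$, put
\[
\delta_s\xi=(s^{\rho_1}\xi_1,\dots,s^{\rho_d}\xi_d),\qquad
|\xi|=\sum_i|\xi_i|^{1/\rho_i},\qquad
|\beta|=\sum_i\rho_i\beta_i .
\]
Then $|\delta_s\xi|=s|\xi|$, and the monomial $\xi^\beta$ has modulus at most $|\xi|^{|\beta|}$. Homogeneous quasi-norms are all equivalent \cite[Section 3.1.6]{FR}, so another choice of $|\xi|$ would give the same spaces.

In all estimates, $x$ ranges over an arbitrary compact subset of $U$. Constants $C$ may depend on that set and on the functions, multi-indices and exponents involved. They never depend on $\xi$ or on the summation index $k$.

\begin{definition}
\leavevmode
\begin{enumerate}
\item A smooth function $f$ on $U\times(\R^d\setminus\{0\})$ is \emph{homogeneous} of order $\mu$, written $f\in\Hm^\mu(U\times\R^d)$, if $f(x,\delta_s\xi)=s^\mu f(x,\xi)$ for all $s>0$.
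\item A smooth function $f$ on $U\times\R^d$ is \emph{Schwartz}, written $f\in\Sw(U\times\R^d)$, if $|\partial_x^\alpha\partial_\xi^\beta f|\leq C(1+|\xi|)^{-p}$ for all $\alpha,\beta$ and all $p\in\N$.
\item A smooth function $f$ on $U\times\R^d$ is \emph{homogeneous modulo Schwartz} of order $m$, written $f\in\HS^m(U\times\R^d)$, if $f(x,\delta_s\xi)-s^mf(x,\xi)$ is Schwartz for each $s>0$.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:phg}
A smooth function $a$ on $U\times\R^d$ is a \emph{symbol} of order $\mu$, written $a\in S^\mu(U\times\R^d)$, if $|\partial_x^\alpha\partial_\xi^\beta a|\leq C(1+|\xi|)^{\mu-|\beta|}$ for all $\alpha,\beta$. A symbol $a$ of order $m$ is \emph{polyhomogeneous}, written $a\in S^m_{phg}(U\times\R^d)$, if there are $a_j\in\Hm^{m-j}(U\times\R^d)$, $j\geq0$, such that
\[
a-\chi\sum_{j<N}a_j\in S^{m-N}(U\times\R^d)\qquad\text{for all }N\geq1 .
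\]
Here $\chi(\xi)$ is any smooth function equal to $0$ near the origin and to $1$ outside a compact set. We then write $a\sim\sum_ja_j$.
\end{definition}

The same definitions apply on $\R^{d+1}$, where the new variable $t$ has weight $1$. The dilations there are $(\xi,t)\mapsto(\delta_s\xi,st)$, and $|(\xi,t)|=|\xi|+|t|$.

\begin{theorem}[Couchet--Yuncken]\label{thm:main}
For $a\in C^\infty(U\times\R^d)$, these two conditions are equivalent:
\begin{enumerate}
\item $a\in S^m_{phg}(U\times\R^d)$.
\item $a(x,\xi)=u(x,\xi,1)$ for some $u\in\HS^m(U\times\R^{d+1})$.
\end{enumerate}
\end{theorem}

\subsection{Plan of the paper.}

Section \ref{sec:prelim} proves two standard facts about homogeneous functions. Section \ref{sec:restrict} proves $2)\Rightarrow1)$ and Section \ref{sec:extend} proves $1)\Rightarrow2)$. Section \ref{sec:app} records what the explicit formula adds to the theorem.

\section{Preliminaries.}\label{sec:prelim}

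\subsection{On symbol estimates.}

We say that $f$ \emph{has order $\mu$} on a region of $\R^d\setminus\{0\}$ if, for $\xi$ in that region and all $\alpha,\beta$,
\[
|\partial_x^\alpha\partial_\xi^\beta f(x,\xi)|\leq C|\xi|^{\mu-|\beta|}.
\]

\begin{lemma}\label{lem:order}
\leavevmode
\begin{enumerate}
\item If $f\in\Hm^\mu$, then $\partial_x^\alpha\partial_\xi^\beta f\in\Hm^{\mu-|\beta|}$, and $f$ has order $\mu$ on $\{\xi\neq0\}$.
\item Let $a\in C^\infty(U\times\R^d)$, let $a_j\in\Hm^{m-j}$ and put $R_N=a-\sum_{j<N}a_j$. Then $a$ is polyhomogeneous with $a\sim\sum_ja_j$ if and only if $R_N$ has order $m-N$ on $\{|\xi|\geq1\}$ for every $N\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1, differentiate the homogeneity relation and dilate $\xi$ onto the compact set $\{|\xi|=1\}$. For 2, the smooth function $a-\chi\sum_{j<N}a_j$ equals $R_N$ for large $\xi$, and only large $\xi$ matter in either estimate. The requirement $a\in S^m$ follows from $a=a_0+R_1$ and part 1.
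\end{proof}

\subsection{On the homogeneous part of a function in $\HS^m$.}

Write $\zeta=(\xi,t)$ and
\[
T_su(x,\xi,t)=s^{-m}u(x,\delta_s\xi,st).
\]
Then $T_sT_{s'}=T_{ss'}$, and a smooth $u$ lies in $\HS^m$ exactly when $T_su-u$ is Schwartz for each $s>0$.

\begin{proposition}[Taylor]\label{prop:hom}
Let $u\in\HS^m(U\times\R^{d+1})$. On $\{\zeta\neq0\}$ we can write $u=h-g$, where $h\in\Hm^m(U\times\R^{d+1})$ and where $g$ and all its derivatives are $O(|\zeta|^{-p})$ on $\{|\zeta|\geq1\}$ for every $p$.
\end{proposition}

\begin{proof}
If $f$ is Schwartz and $p\in\N$ is at least $|\gamma|-m+1$, then for $\zeta\neq0$ and $k\geq0$,
\begin{equation}\label{eq:decay}
|\partial_x^\alpha\partial_\zeta^\gamma T_{2^k}f|\leq C\,2^{k(|\gamma|-m)}(2^k|\zeta|)^{-p}\leq C\,2^{-k}|\zeta|^{-p}.
\end{equation}
Hence $g=\sum_{k\geq0}T_{2^k}(T_2u-u)$ is smooth on $\{\zeta\neq0\}$ and decays as claimed. The series telescopes, so $h:=u+g=\lim_kT_{2^k}u$. For each $s>0$, \eqref{eq:decay} gives $T_sh-h=\lim_kT_{2^k}(T_su-u)=0$.
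\end{proof}

\section{Restricting to $t=1$ by Taylor's formula.}\label{sec:restrict}

\begin{proof}[Proof of $2)\Rightarrow1)$ in Theorem \ref{thm:main}]
Write $u=h-g$ as in Proposition \ref{prop:hom} and set
\[
a_j(x,\xi)=\frac1{j!}\,\partial_t^jh(x,\xi,0).
\]
By Lemma \ref{lem:order}(1), $a_j\in\Hm^{m-j}(U\times\R^d)$. For $\xi\neq0$ and $N\geq1$, Taylor's formula in $t$ gives
\[
a(x,\xi)-\sum_{j<N}a_j(x,\xi)=\int_0^1\frac{(1-t)^{N-1}}{(N-1)!}\,\partial_t^Nh(x,\xi,t)\,dt-g(x,\xi,1).
\]
By Lemma \ref{lem:order}(1) again, $|\partial_x^\alpha\partial_\xi^\beta\partial_t^Nh|\leq C(|\xi|+|t|)^{m-N-|\beta|}$. When $0\leq t\leq1\leq|\xi|$ we have $|\xi|\leq|\xi|+|t|\leq2|\xi|$, so the integral has order $m-N$ on $\{|\xi|\geq1\}$. So does $g(x,\xi,1)$, and Lemma \ref{lem:order}(2) applies.
\end{proof}

\section{Extending a symbol by averaging its dilates.}\label{sec:extend}

\subsection{Construction of the extension operator.}

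Define the weights by
\[
\sum_{k=0}^\infty c_kz^{2k}=\frac{\sin(\pi z/2)}{z},\qquad\text{that is,}\qquad
c_k=\frac{(-1)^k(\pi/2)^{2k+1}}{(2k+1)!}.
\]
Then $\sum_k|c_k|M^k<\infty$ for every $M>0$. Taking $z=1,2,4,8,\dots$ gives
\begin{equation}\label{eq:moments}
\sum_kc_k=1,\qquad\sum_kc_k4^{ki}=0\quad(i=1,2,\dots).
\end{equation}

Fix a smooth function $r>0$ on $\R$ such that $r(t)\geq|t|$, with equality for $|t|\geq1$. One such function is $\theta(t)+(1-\theta(t))|t|$, where $\theta:\R\to[0,1]$ is smooth, supported in $[-1,1]$ and equal to $1$ near $0$. Put
\[
\tau_k(t)=t+4^k\big(r(t)-t\big),\qquad k\geq0.
\]
Then $\tau_k\geq r>0$ and $\tau_k(1)=1$. The binomial theorem and \eqref{eq:moments} give $\sum_kc_k\tau_k(t)^j=t^j$ for all integers $j\geq0$. Therefore the linear operator
\begin{equation}\label{eq:E}
Ef(x,\xi,t)=\sum_{k=0}^\infty c_k\,\tau_k(t)^m\,f\big(x,\delta_{1/\tau_k(t)}\xi\big)
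\end{equation}
satisfies, for $\xi\neq0$,
\begin{equation}\label{eq:Ehom}
Ef=t^jf\qquad\text{whenever }f\in\Hm^{m-j}(U\times\R^d),\ j=0,1,2,\dots
\end{equation}
We need just one estimate on $E$. It uses no cancellation.

\begin{lemma}\label{lem:E}
\leavevmode
\begin{enumerate}
\item If $f$ is smooth on $U\times\R^d$, then $Ef$ is smooth on $U\times\R^{d+1}$.
\item If $f$ is smooth and has order $\mu$ on $\{\xi\neq0\}$, then $Ef$ is smooth for $\xi\neq0$ and satisfies there $|\partial_t^l\partial_x^\alpha\partial_\xi^\beta Ef|\leq C|\xi|^{\mu-|\beta|}$ for all $l,\alpha,\beta$, uniformly for $t$ in compact sets.
\end{enumerate}
\end{lemma}

\begin{proof}
Keep $t$ in a compact set. There $\tau_k\geq\min r>0$, while $\tau_k$ and each of its derivatives are $O(4^k)$. So any fixed product $P_k(t)$ of a real power of $\tau_k$ and of derivatives of $\tau_k$ is $O(M^k)$ for some $M$. The $i$th coordinate of $\delta_{1/\tau_k}\xi$ is $\tau_k^{-\rho_i}\xi_i$. By the chain rule, $\partial_t^l\partial_x^\alpha\partial_\xi^\beta\big[\tau_k^mf(x,\delta_{1/\tau_k}\xi)\big]$ is thus a finite linear combination, of the same form for all $k$, of terms
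\[
P_k(t)\,\xi^\gamma\,(\partial_x^\alpha\partial_\xi^{\beta+\gamma}f)(x,\delta_{1/\tau_k}\xi).
\]
In case 1, if $\xi$ stays bounded then so does $\delta_{1/\tau_k}\xi$, uniformly in $k$, and such a term is $O(M^k)$. In case 2, its modulus is at most
\[
C\,|P_k(t)|\,|\xi|^{|\gamma|}\,\big(|\xi|/\tau_k\big)^{\mu-|\beta|-|\gamma|}\leq C'M'^{\,k}\,|\xi|^{\mu-|\beta|}
\]
for some $C',M'$. Since $\sum_k|c_k|M^k<\infty$ for every $M$, the series \eqref{eq:E} and all its differentiated series converge locally uniformly in both cases, with the stated bound in case 2.
\end{proof}

\subsection{Proof of $1)\Rightarrow2)$ in Theorem \ref{thm:main}.}

\begin{proof}
Let $a\sim\sum_ja_j$ and put $u=Ea$. This function is smooth by Lemma \ref{lem:E}(1), and $u(x,\xi,1)=a(x,\xi)$ because $\tau_k(1)=1$ and $\sum_kc_k=1$. Fix $s>0$ and let $L=\max(1,1/s)$. We must show that $w=T_su-u$ is Schwartz.

For $|t|\geq L$ we have $\tau_k(st)=s\tau_k(t)$. So $T_s$ leaves each term of \eqref{eq:E} unchanged there, and $w=0$.

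For $|t|\leq L$, take $N\geq\max(1,m)$ and $R_N=a-\sum_{j<N}a_j$. By Lemma \ref{lem:order}(2), $R_N$ has order $m-N$ on $\{|\xi|\geq1\}$. It also has this order on $\{0<|\xi|\leq1\}$, since there the derivatives of $a$ are bounded and $|\xi|^{m-N-|\beta|}$ dominates both $1$ and $|\xi|^{m-j-|\beta|}$ for $j<N$. So Lemma \ref{lem:E}(2) applies to $R_N$. By \eqref{eq:Ehom}, for $\xi\neq0$,
\[
u=\sum_{j<N}t^ja_j+ER_N,\qquad\text{and hence}\qquad w=T_sER_N-ER_N,
\]
because $T_s$ fixes each $t^ja_j$. Thus $w$ and all its derivatives are $O(|\xi|^{m-N})$ for $|\xi|\geq1$ and $|t|\leq L$. As $N$ is arbitrarily large, and $w$ is smooth and vanishes for $|t|\geq L$, it is Schwartz in $(\xi,t)$.
\end{proof}

\section{Application to recognising polyhomogeneous symbols.}\label{sec:app}

The operator $E$ is defined on all of $C^\infty(U\times\R^d)$, and $Ea|_{t=1}=a$ always holds. Sections \ref{sec:restrict} and \ref{sec:extend} therefore show that only one candidate for $u$ need be tested in Theorem \ref{thm:main}.

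\begin{corollary}
A function $a\in C^\infty(U\times\R^d)$ lies in $S^m_{phg}(U\times\R^d)$ if and only if $Ea\in\HS^m(U\times\R^{d+1})$. In particular, $E$ is a linear right inverse of the restriction map $\HS^m(U\times\R^{d+1})\to S^m_{phg}(U\times\R^d)$ at $t=1$.
\end{corollary}

\textbf{Remark:} If $m\in\N$ and $a$ is a polynomial in $\xi$ of weighted degree at most $m$, then \eqref{eq:Ehom} gives $Ea=\sum_jt^ja_j$ exactly. We recover the homogenisation from which we started.

\textbf{Remark:} The proof never uses that the $\rho_i$ are integers, so it holds for all positive real weights. It also holds for complex $m$, with $\operatorname{Re}m$ in place of $m$ in the inequalities.

\end{document}
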